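\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rd}{\overline{\mathrm{Rd}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dnu}{\,\mathrm{d}\nu}

\title{Dense monochromatic copies of infinite degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a countably infinite $d$-degenerate graph. We show that every 2-edge-colored complete graph on the positive integers contains a monochromatic copy of $H$ whose upper density is at least a positive constant depending only on $d$. This infinite analogue of the Burr--Erd\H{o}s conjecture answers a question of Corsten, DeBiasio, and McKenney. For all large $d$ we determine the answer exactly: the smallest Ramsey upper density of a $d$-degenerate graph is $2^{-d}$.
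\end{abstract}

\section{Introduction}

Let $K_\N$ be the complete graph on $\N=\{1,2,\ldots\}$, with its edges colored red and blue. By Ramsey's theorem it contains a monochromatic copy of every countable graph $H$. How large can we make the vertex set of this copy? The \emph{upper density} of $A\subseteq\N$ is $\limsup_n |A\cap[n]|/n$. The \emph{Ramsey upper density} $\Rd(H)$ is the supremum of all $\alpha$ such that every 2-edge-colored $K_\N$ has a monochromatic copy of $H$ with upper density at least $\alpha$.

Rado \cite{Ra} partitioned every 2-edge-colored $K_\N$ into two monochromatic paths, so the one-way infinite path has Ramsey upper density at least $1/2$. Erd\H{o}s and Galvin \cite{EG} placed the value between $2/3$ and $8/9$. After improvements in \cite{DM,LSW}, it was shown to be $(12+\sqrt8)/17$ by Corsten, DeBiasio, Lamaison, and Lang \cite{CDLL}. Other locally finite graphs were studied in \cite{CDM,DM,ESSS,La}.

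For finite graphs, the corresponding question is which graphs have linear Ramsey numbers. A graph is \emph{$d$-degenerate} if each of its nonempty finite subgraphs has a vertex of degree at most $d$. Burr and Erd\H{o}s \cite{BE} conjectured that a $d$-degenerate graph on $n$ vertices has Ramsey number at most $C(d)n$. Chv\'atal, R\"odl, Szemer\'edi, and Trotter \cite{CRST} proved this for graphs of bounded maximum degree, and Lee \cite{Lee} proved the full conjecture. In the bounded degree case, Grinshpun and S\'ark\"ozy \cite{GS} showed that boundedly many monochromatic graphs from a prescribed sequence even suffice to partition the vertex set.

Corsten, DeBiasio, and McKenney \cite{CDM} studied the infinite versions of these Ramsey problems, and theirs is the work closest to ours. They bounded $\Rd(H)$ from below for locally finite graphs of bounded chromatic number, which include the graphs of bounded degree, and they proved $\Rd(H)\ge1/2$ for trees. For degenerate $H$ they found a monochromatic copy of positive upper density in every coloring, but the density depends on the coloring. They asked whether $\Rd(H)$ is bounded below by a positive function of the degeneracy. As far as we know, this has remained open for every $d\ge2$. We answer the question in the affirmative.

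\begin{theorem}\label{main}
Every countably infinite $d$-degenerate graph $H$ satisfies
$$\Rd(H)\ge \frac{2^{-d}}{64(2d+3)^5}.$$
\end{theorem}

Our definition of degeneracy covers, in particular, every graph with an enumeration in which each vertex has at most $d$ earlier neighbors. For large $d$ the polynomial factor can be removed, and the resulting bound is exact.

\begin{theorem}\label{exact}
There is a $d_0$ such that, for every $d\ge d_0$, every countably infinite $d$-degenerate graph $H$ satisfies $\Rd(H)\ge 2^{-d}$. Equality holds for the complete bipartite graph $K_{d,\infty}$.
\end{theorem}

If $H$ has no finite dominating set, then only its chromatic number matters. The next theorem extends the result of \cite{CDM} on locally finite graphs to all such $H$, with a constant that we have not optimized.

\begin{theorem}\label{chromatic}
Let $H$ be a countably infinite graph with no finite dominating set and with chromatic number $k<\infty$. Then $\Rd(H)\ge 1/(16k)$. If $H$ is connected, then also $\Rd(H)\le 1/(k-1)$.
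\end{theorem}

The upper bounds in Theorems \ref{exact} and \ref{chromatic} come from standard colorings; the lower bounds are the new part. Since planar graphs are 5-degenerate, Theorem \ref{main} has the following special case.

\begin{corollary}
There is an absolute constant $c>0$ such that $\Rd(H)\ge c$ for every countably infinite planar graph $H$.
\end{corollary}

The proofs resemble the absorbing scheme of \cite{GS}. There the absorber is a very small monochromatic multipartite structure. Vertices that a red absorber cannot accept send almost only blue edges to one of its parts, and these edges are used to supply a color class of a blue graph. Our absorbers are infinite multipartite structures that may have density zero, and we again turn the failure of red absorbers into a blue one. Regularity is replaced by a limit object for the coloring, in the spirit of graph limits \cite{LS}.

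Two ideas are borrowed. Embedding by a back-and-forth argument along limits of neighborhoods is the ultrafilter method used in \cite{CDM,ESSS}. Comparing a clique inside one part with a clique of the other color across many parts comes from Conlon's work on books \cite{Co}, as does Lemma \ref{conlon}. A quasirandomness step related to the one in Section \ref{sec:exact} appears in \cite{CFW}.

\section{Notation and tools}

The colors are $R$ and $B$, and $\bar c$ is the color other than $c$. Copies need not be induced, logarithms are natural, and $0^0=1$. We begin by cutting the graph $H$ into pieces.

\begin{definition}
For $0\le s<m$, an \emph{$(s,m)$-layout} of $H$ is a partition of $V(H)$ into independent sets $V_1,\ldots,V_m$, some possibly empty, such that $V_1,\ldots,V_s$ are singletons. The vertices of $S=V_1\cup\cdots\cup V_s$ are the \emph{roots}. A set $J\subseteq\{s+1,\ldots,m\}$ is a \emph{port} if there is an infinite set $X\subseteq V(H)\setminus S$ such that
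\begin{itemize}
\item all neighbors of vertices of $X$ lie in $S\cup\bigcup_{j\in J}V_j$, and
\item every vertex outside $S$ has only finitely many neighbors in $X$.
\end{itemize}
\end{definition}

\begin{lemma}\label{layout}
Let $H$ be countably infinite.
\begin{itemize}
\item[(a)] If $H$ is $d$-degenerate, then there are $s,t\ge0$ with $s+t=d$ and an $(s,2d+3)$-layout in which $\{s+1,\ldots,s+t\}$ is a port. If $t=1$, we may require that $\{s+2\}$ is also a port.
\item[(b)] If $H$ has no finite dominating set and has chromatic number $k<\infty$, then it has a $(0,k)$-layout in which $\{1,\ldots,k-1\}$ is a port.
\end{itemize}
\end{lemma}

\begin{proof}
Write $V(H)=\{u_1,u_2,\ldots\}$.

(a) Let $s$ be the largest integer such that, for some finite set $F_0$, all but finitely many vertices have at least $s$ neighbors in $F_0$. As $H$ contains no $K_{d+1,d+1}$, the pigeonhole principle gives $s\le d$. Put $t=d-s$.

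By compactness there is a linear order on $V(H)$ in which every vertex has at most $d$ smaller neighbors. Let $F$ be the finite set consisting of $F_0$, the smaller neighbors of the vertices of $F_0$, and the vertices with fewer than $s$ neighbors in $F_0$. Each vertex outside $F$ has at least $s$ smaller neighbors in $F_0$. Hence $H-F$ is $t$-degenerate, and by the de Bruijn--Erd\H{o}s theorem it has a proper $(t+1)$-coloring.

Put $F_n=F\cup\{u_1,\ldots,u_n\}$. By the maximality of $s$ we can choose distinct vertices $q_n\notin F_n$ such that $q_n$ has at most $s$ neighbors in $F_n$. These neighbors are then exactly $s$ vertices of $F_0$. Let $X$ be an infinite set of the $q_n$ that have the same neighborhood $S$ in $F$ and lie in the same color class of $H-F$. A vertex $u_\ell\notin S$ is not adjacent to any $q_n\in X$ with $n\ge\ell$. For the layout take, in this order, the singletons of $S$, the $t$ color classes of $H-F$ that avoid $X$, the class containing $X$, the $d+1$ classes of a proper coloring of $H[F\setminus S]$, and an empty class. Then $X$ witnesses the required port.

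Suppose $t=1$, so that $H-F$ is a forest. In a forest, if every two vertices of an infinite set have a common neighbor, then one vertex is adjacent to the whole set. No infinite subset of $X$ has a common neighbor outside $S$. So Ramsey's theorem gives an infinite subset of $X$ in which no two vertices have a common neighbor outside $S$. Divide it into infinite sets $X_1$ and $X_2$. Now discard the empty class, and split $V_{s+1}$ into the neighbors of $X_1$ and the rest. The sets $X_1$ and $X_2$ witness the two ports.

(b) Choose $q_n\notin\{u_1,\ldots,u_n\}$ with no neighbor in $\{u_1,\ldots,u_n\}$. In a proper $k$-coloring, some class contains an infinite set $X$ of these vertices. List that class last.
\end{proof}

Next, fix a 2-edge-coloring of $K_\N$. We construct its limit object. Give $P=\{R,B\}^\N$ the product topology. For a vertex $v$ define $\xi_v\in P$ by letting $\xi_v(u)$ be the color of $uv$, with $\xi_v(v)=R$. Choose integers $n_1<n_2<\cdots$ such that the distribution of $\xi_v$, for $v$ uniform in $[n_\ell]$, converges weakly to a probability measure $\nu_0$.

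The set $Q=\{f\in L^2(\nu_0):0\le f\le1\}$ is compact and metrizable in the weak topology. Put $\Omega=P\times Q$, and represent the vertex $v$ by the point
$$\hat v=\bigl(\xi_v,\ \one_{\{\xi\in P:\ \xi(v)=R\}}\bigr)\in\Omega .$$
Informally, the first coordinate records the edges from $v$ to much smaller vertices, and the second records those to much larger vertices. After passing to a subsequence of $(n_\ell)$, the distribution of $\hat v$ converges weakly to a probability measure $\nu$ on $\Omega$. Its first marginal is $\nu_0$.

For $x=(\xi,f)$ and $y=(\xi',f')$ in $\Omega$ and a vertex $u$, write
$$x(u)=\xi(u),\qquad p_R(x,y)=f(\xi'),\qquad p_B(x,y)=1-p_R(x,y).$$
Here $f(\xi')$ means the upper limit, as $n\to\infty$, of the average of $f$ over the sequences that agree with $\xi'$ on $[n]$; an average over a null set is taken to be $0$. This makes $p_R$ a Borel function on $\Omega^2$, and by the martingale convergence theorem it represents each $f$ correctly. In particular, for every vertex $v$ and color $c$,
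\begin{equation}\label{vertex}
p_c(\hat v,y)=\one_{\{y(v)=c\}}\qquad\mbox{for almost every }y.
\end{equation}
The functions $p_c$ need not be symmetric.

\begin{lemma}\label{cont}
For all colors $c_1,\ldots,c_k$ and every $\Phi\in L^1(\nu^k)$, the function
$$x\mapsto\int\Phi(y_1,\ldots,y_k)\prod_{j=1}^k p_{c_j}(x,y_j)\dnu^k$$
is continuous on $\Omega$.
\end{lemma}

\begin{proof}
For $k=1$ and bounded $\Phi$, replace $\Phi$ by its conditional expectation given the first coordinate and use the definition of the weak topology. The statement follows for products $\Phi_1(y_1)\cdots\Phi_k(y_k)$ of bounded functions. Their linear combinations are dense in $L^1(\nu^k)$, and approximating $\Phi$ in $L^1$ approximates the displayed function uniformly.
\end{proof}

\begin{definition}
A sequence of distinct vertices $v_1,v_2,\ldots$ \emph{converges} to $x\in\Omega$ if $\hat v_n\to x$. The point $x$ is \emph{$c$-looped} if some sequence converging to $x$ satisfies $x(v_n)=c$ for all $n$. The set of $c$-looped points is denoted by $L_c$.
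\end{definition}

If $(v_n)$ converges to $x$ and $u$ is a fixed vertex, then $uv_n$ has color $x(u)$ for all large $n$. The closure of $\{\hat v:v\ge n\}$ has measure $1$ for every $n$. Thus almost every point is the limit of some sequence, and $\nu(L_R\cup L_B)=1$.

All these notions are measurable. Indeed, the tuples $(x,y_1,\ldots,y_k)$ for which some sequence converging to $x$ has $y_j(v_n)=c$ for all $j$ and $n$ form the Borel set
\begin{equation}\label{borel}
\bigcap_{n}\bigcup_{v\ge n}\bigl\{\mathrm{dist}(x,\hat v)<1/n,\ y_1(v)=\cdots=y_k(v)=c\bigr\}.
\end{equation}
Taking $k=1$ and $y_1=x$ shows that $L_c$ is Borel.

\begin{lemma}\label{thin}
Let $(v_n)$ converge to $x$. For almost every $(y_1,\ldots,y_k)$ with $p_c(x,y_j)>0$ for all $j$, there are infinitely many $n$ such that $y_1(v_n)=\cdots=y_k(v_n)=c$.
\end{lemma}

\begin{proof}
Let $Z_N$ be the set of tuples for which no $n\ge N$ has this property. By (\ref{vertex}), we have $\int_{Z_N}\prod_jp_c(\hat v_n,y_j)\dnu^k=0$ for all $n\ge N$. By Lemma \ref{cont} the same holds with $x$ in place of $\hat v_n$. So almost every tuple with $\prod_jp_c(x,y_j)>0$ lies outside $\bigcup_NZ_N$.
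\end{proof}

To return from $\Omega$ to densities, for $W\subseteq\N$ and continuous $h:\Omega\to\mathbb{R}$ put
$$D_W(h)=\limsup_{\ell\to\infty}\frac1{n_\ell}\sum_{w\in W\cap[n_\ell]}h(\hat w).$$
This functional is convex, and $|D_W(h)-D_W(h')|\le\int|h-h'|\dnu$. It therefore extends to a convex 1-Lipschitz functional on $L^1(\nu)$. Like every continuous convex functional on a Banach space, the extension is weakly lower semicontinuous.

\begin{lemma}\label{fatou}
Let $\mathcal A\subseteq\{R,B\}^k$. For $y=(y_1,\ldots,y_k)\in\Omega^k$, let $W(y)$ be the set of vertices $w$ with $(y_1(w),\ldots,y_k(w))\in\mathcal A$, and put
$$K_y(\omega)=\sum_{(c_1,\ldots,c_k)\in\mathcal A}\ \prod_{j=1}^kp_{c_j}(\omega,y_j).$$
Then almost every $y$ satisfies $D_{W(y)}(h)\ge\int hK_y\dnu$ for all $h\in L^1(\nu)$.
\end{lemma}

\begin{proof}
Both sides are 1-Lipschitz in $h$, and $L^1(\nu)$ has a countable dense set of continuous functions. So it suffices to treat one continuous $h$. For a Borel set $Z\subseteq\Omega^k$, the function $\Psi(\omega)=\int_ZK_y(\omega)\dnu^k(y)$ is continuous by Lemma \ref{cont}. By (\ref{vertex}), $\Psi(\hat w)$ is the measure of $\{y\in Z:w\in W(y)\}$. The reverse Fatou lemma and Fubini's theorem give
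$$\int_ZD_{W(y)}(h)\dnu^k(y)\ \ge\ \lim_{\ell\to\infty}\frac1{n_\ell}\sum_{w\le n_\ell}h(\hat w)\Psi(\hat w)\ =\ \int_Z\Bigl(\int hK_y\dnu\Bigr)\dnu^k(y).$$
As $Z$ was arbitrary, the inequality holds almost everywhere.
\end{proof}

The last tool is needed only for Theorem \ref{exact}. We include its short proof.

\begin{lemma}[Conlon \cite{Co}]\label{conlon}
If $s\ge7$ and $a_1,\ldots,a_s\in[0,1]$, then
$$\frac1s\sum_{i=1}^sa_i^s+\prod_{i=1}^s(1-a_i)\ge2^{1-s}.$$
\end{lemma}

\begin{proof}
If some $a_i\ge3/4$, the first term is already large enough. Otherwise every $1-a_i$ exceeds $1/s$. Let $g$ be the geometric mean of the numbers $1-a_i$. The function $u\mapsto(1-e^u)^s$ is convex on $[-\log s,0]$, so by Jensen's inequality the left side is at least $(1-g)^s+g^s\ge2^{1-s}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix the coloring and its limit object, and let $\alpha$ be the supremum of the upper densities of the monochromatic copies of $H$. The three lemmas of this section apply to any $(s,m)$-layout of $H$ in which $\{s+1,\ldots,s+t\}$ is a port, where $s+t<m$. The argument has three steps.

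\begin{itemize}
\item Step 1: An absorber consists of one point of $\Omega$ for each class of the layout. It yields a copy of $H$ covering all vertices that are suitably joined to the roots and to a port.
\item Step 2: Almost every choice of points with the necessary positive densities between them is an absorber, and the density it absorbs is bounded below by an integral.
\item Step 3: If red absorbers accept few vertices from a set of red-looped points, then that set is almost entirely blue, and it contains a good blue absorber.
\end{itemize}

\begin{lemma}\label{absorb}
Let $c$ be a color and $z_1,\ldots,z_m\in\Omega$. Suppose that for every $i$ there is a sequence $(v^i_n)_n$ converging to $z_i$ such that
$$z_j(v^i_n)=c\qquad\mbox{for all $n$ and all $j\ne i$ with $j>\min(i,s)$.}$$
Let $W\subseteq\N$ be such that each $w\in W$ has a port $J$ with $z_j(w)=c$ for all $j\in J$. Then $\alpha\ge D_W(h)$, where $h=\prod_{i\le s}p_c(z_i,\cdot)$.
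\end{lemma}

\begin{proof}
Fix $\eta>0$. We first choose distinct vertices $r_1,\ldots,r_s$ in turn, taking $r_i$ far along the $i$th sequence. Since $z_i(r_\ell)=c$ for $\ell<i$, all late terms of that sequence are joined in color $c$ to $r_1,\ldots,r_{i-1}$. For bounded $g$, Lemma \ref{cont} shows that $g\,p_c(\hat v^i_n,\cdot)\to g\,p_c(z_i,\cdot)$ weakly in $L^1(\nu)$. By lower semicontinuity we can therefore replace the factor $p_c(z_i,\cdot)$ of the current product by $p_c(\hat r_i,\cdot)$ while decreasing $D_W$ by at most $\eta$.

By (\ref{vertex}), the final product is the indicator of $\{y:y(r_1)=\cdots=y(r_s)=c\}$, which is continuous. Let $W'$ be the set of vertices of $W$ joined in color $c$ to all the $r_i$. Then $W'$ has upper density at least $D_W(h)-s\eta$.

We now build an embedding $\phi$ of $H$ in color $c$ whose image contains $W'$. At each stage finitely many vertices are embedded, and the following holds.
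\begin{quote}
$(*)$ If $u$ is embedded and has a neighbor in $V_j$ that is not yet embedded, then $z_j(\phi(u))=c$.
\end{quote}
Begin by mapping the vertex of $V_i$ to $r_i$ for $i\le s$. Then alternate between two moves.

In the first move, take the first unembedded vertex $u$ in a fixed enumeration of $H$, say $u\in V_j$. By $(*)$, all late terms of the $j$th sequence are joined in color $c$ to the images of the embedded neighbors of $u$. Map $u$ to an unused such term. Its unembedded neighbors lie in classes $V_\ell$ with $\ell>s$ and $\ell\ne j$, so $(*)$ is preserved.

In the second move, take the least unused $w\in W'$, if there is one. Let $J$ be a port for $w$, witnessed by $X$. Only finitely many vertices of $X$ are embedded or have an embedded neighbor outside $S$. Map any other vertex of $X$ to $w$. Its edges to $S$ receive color $c$ because $w\in W'$. Its remaining neighbors lie in classes indexed by $J$, so $(*)$ is preserved.

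Every vertex of $H$ is eventually embedded and every vertex of $W'$ is eventually used. Letting $\eta\to0$ completes the proof.
\end{proof}

We use two kinds of lists of points of $\Omega$. In a \emph{$c$-loop list} all entries equal a single $c$-looped point. In a \emph{$c$-clique list} we have $p_c(x,y)>0$ whenever $x$ and $y$ are entries in different positions. The words ``almost every'' refer to $\nu$ for the repeated point of a loop list, and to the product measure for a clique list. A \emph{root list} has length $s$, and a \emph{core list} has length $m-s$. The \emph{weight} in color $c$ of a root list $(x_1,\ldots,x_s)$ is the function $h=\prod_ip_c(x_i,\cdot)$.

\begin{lemma}\label{transfer}
Consider a root list $(x_i)$ with weight $h$ and a core list $(y_j)$, each of them a $c$-loop list or a $c$-clique list, such that $p_c(x_i,y_j)>0$ for all $i,j$. Almost every such pair satisfies
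\begin{equation}\label{key}
\alpha\ge\int hK\dnu,
\end{equation}
where $K(\omega)=p_c(\omega,y_1)^{\min(t,1)}$ for a loop core and $K(\omega)=\prod_{j\le t}p_c(\omega,y_j)$ for a clique core. If $t=1$ and $\{s+2\}$ is also a port, then for a clique core we may instead take $K(\omega)=1-p_{\bar c}(\omega,y_1)p_{\bar c}(\omega,y_2)$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_m$ be the concatenation of the two lists. We check that the sequences required by Lemma \ref{absorb} exist almost always. For an entry of a clique list, start with any sequence converging to it and pass to a subsequence using Lemma \ref{thin}. For a loop root list, start with a sequence witnessing the loop and apply Lemma \ref{thin} to the core points. In both cases, for each fixed entry the exceptional choices of the other points form a null set. The conditions are Borel, as in (\ref{borel}), so Fubini's theorem applies. For a loop core, a sequence witnessing the loop already has the required property.

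Now choose $W$ as follows. For a loop core, take $W=\N$ if $t=0$ and $W=\{w:y_1(w)=c\}$ otherwise. For a clique core, take $W=\{w:y_1(w)=\cdots=y_t(w)=c\}$. In the case of two ports, take $W=\{w:y_1(w)=c\mbox{ or }y_2(w)=c\}$. Lemmas \ref{absorb} and \ref{fatou} give $\alpha\ge D_W(h)\ge\int hK\dnu$.
\end{proof}

Call a $c$-loop or $c$-clique root list \emph{typical} if (\ref{key}) holds for almost every core list as in Lemma \ref{transfer}. Almost every root list of either kind is typical. Below, proportions and random points of a set $Y$ refer to $\nu$ restricted to $Y$ and normalized.

\begin{lemma}\label{estimate}
Let $Y\subseteq\Omega$ have positive measure, let $a,\theta>0$, and let $c$ be a color.
\begin{itemize}
\item[(i)] If $p_c\ge a$ on all but at most a $1/(4m^2)$ proportion of $Y\times Y$, then $\alpha\ge a^{s+t}\nu(Y)/2$.
\item[(ii)] If the hypothesis of (i) holds and some typical root list in color $c$ has weight at least $\theta$ on $Y$, then $\alpha\ge\theta a^t\nu(Y)/2$.
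\item[(iii)] If $Y\subseteq L_c$ and some typical root list in color $c$ has weight at least $\theta$ on $Y$, then $\alpha\ge\theta\nu(Y)/(8m^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), choose the $m$ entries of the two lists and one more point $\omega$ independently from $Y$. With probability at least $1-m(m+1)/(4m^2)\ge1/2$, all ordered pairs among these points have $p_c\ge a$. In that event both lists are clique lists, Lemma \ref{transfer} applies, and $h(\omega)K(\omega)\ge a^{s+t}$. Averaging (\ref{key}) proves (i).

For (ii), keep the given root list and choose only the core and $\omega$ at random. Since the weight is positive on $Y$, we have $p_c(x_i,y_j)>0$ for all $i,j$, and the same calculation applies.

For (iii), let $\beta$ be the mean of $p_c$ on $Y\times Y$. Averaging (\ref{key}) over the loop cores in $Y$ gives $\alpha\ge\theta\nu(Y)\beta$. So we may assume that $\beta<1/(8m^3)$. By Markov's inequality, $p_{\bar c}\ge1-1/(2m)$ on all but at most a $1/(4m^2)$ proportion of $Y\times Y$. Applying (i) in color $\bar c$ gives $\alpha\ge\nu(Y)/4$, which suffices as $\theta\le1$.
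\end{proof}

We now prove Theorem \ref{main}. Take the layout of Lemma \ref{layout}(a), so that $m=2d+3$ and $s+t=d$. By symmetry we may assume that $E=L_R$ has measure at least $1/2$. Applying Lemma \ref{estimate}(iii) to a loop root list shows that, for almost every $x\in L_c$ and every $\theta\in(0,1]$,
\begin{equation}\label{root}
\nu\{\omega\in L_c:p_c(x,\omega)\ge\theta\}\le8m^3\alpha\,\theta^{-s}.
\end{equation}
Suppose that $\alpha<2^{-d}/(64m^5)$. For $c=R$ and $\theta=1/2$, the right side of (\ref{root}) is less than $1/(8m^2)$. Hence $p_B\ge1/2$ on all but at most a $1/(4m^2)$ proportion of $E\times E$. Lemma \ref{estimate}(i) now gives $\alpha\ge2^{-d}/4$, a contradiction. \qed

\section{Proof of Theorem \ref{exact}}\label{sec:exact}

Color the edges of $K_\N$ independently and uniformly at random. Almost surely, the common neighborhood of every set of $d$ vertices has density $2^{-d}$ in each color. Hence $\Rd(K_{d,\infty})\le2^{-d}$, and $K_{d,\infty}$ is $d$-degenerate.

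For the lower bound, keep the notation from the end of the last section and suppose that $\alpha<2^{-d}$. We assume throughout that $d$ is sufficiently large; all $o(1)$ terms depend only on $d$. Put
$$\kappa=d^{-1/2},\qquad\eps=d^{-1/5}.$$
We show that $t$ is small and that $p_R$ is close to $1/2$ on most of $\Omega\times E$. We then compare red and blue absorbers that have the same root points.

\medskip
\noindent\textbf{Step 1: $t\le20\log d$.}
Suppose not. For $\theta=1/2-1/d$, the right side of (\ref{root}) is at most
$$8m^3\,2^{-t}(1-2/d)^{-d}\le64m^3d^{-13}\le1/(8m^2).$$
So Lemma \ref{estimate}(i) applies to $E$ in blue with $a=1/2+1/d$. It gives $\alpha\ge2^{-d}(1+2/d)^d/4>2^{-d}$, a contradiction. In particular $s=(1-o(1))d$.

\medskip
\noindent\textbf{Step 2: root lists have small weight.}
By (\ref{root}), almost every $x\in L_c$ satisfies
\begin{equation}\label{own}
\nu\{\omega\in L_c:p_c(x,\omega)\ge1/2+\kappa\}\le8m^3(1+2\kappa)^{-d}\le d^{-10}.
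\end{equation}
We claim that the weight $h$ of every typical root list, of either kind and in either color, satisfies
\begin{equation}\label{weight}
\nu\{\omega\in E:h(\omega)\ge2^{-s}d^{40}\}\le d^{-4}.
\end{equation}
Let $Y$ be this set and suppose that $\nu(Y)>d^{-4}$. If the color is red, Lemma \ref{estimate}(iii) gives $\alpha\ge2^{-s}d^{36}/(8m^3)>2^{-d}$. If it is blue, note that by (\ref{own}) we have $p_B\ge1/4$ on all but at most a $d^{-6}$ proportion of $Y\times Y$. Since $4^t\le d^{28}$, Lemma \ref{estimate}(ii) gives $\alpha\ge2^{-s}d^{36}4^{-t}/2>2^{-d}$. Both cases are impossible, so (\ref{weight}) holds.

\medskip
\noindent\textbf{Step 3: $p_R$ is close to $1/2$.}
Let $(E_0,c)$ be either $(E,R)$ or $(L_B\setminus E,B)$. We have $(1/2+\kappa)^s\ge2^{-s}d^{40}$. So (\ref{weight}), applied to loop lists, shows that almost every $x\in E_0$ satisfies
\begin{equation}\label{cross}
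\nu\{\omega\in E:p_c(x,\omega)\ge1/2+\kappa\}\le d^{-4}.
\end{equation}
To handle the other color, let $Z$ be the set of $x\in E_0$ such that
$$\nu\{\omega\in E:p_{\bar c}(x,\omega)\ge1/2+\eps\}\ge\eps.$$
We claim that $\nu(Z)<\eps$. Otherwise, by (\ref{own}), $p_{\bar c}$ vanishes on at most a $d^{-10}/\eps<s^{-2}$ proportion of $Z\times Z$. Hence $Z$ contains a typical $\bar c$-clique root list $(x_1,\ldots,x_s)$ whose entries all satisfy (\ref{cross}).

Let $n(\omega)$ be the number of indices $i$ with $p_{\bar c}(x_i,\omega)\ge1/2+\eps$. As $\int_En\dnu\ge\eps s$ and $n\le s$, we have $n\ge\eps s/2$ on a subset of $E$ of measure at least $\eps/2$. Remove from it the $s$ sets given by (\ref{cross}). What remains has measure at least $\eps/2-d^{-3}>d^{-4}$, and there the weight of our list is at least
$$(1/2-\kappa)^s(1+2\eps)^{\eps s/2}\ge2^{-s}\exp\bigl(s(\eps^2/2-3\kappa)\bigr)\ge2^{-s}d^{40}.$$
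This contradicts (\ref{weight}) and proves the claim. Combining the claim with (\ref{cross}), for both choices of $E_0$, we see that
$$M=\{(x,y)\in\Omega\times E:|p_R(x,y)-1/2|>\eps\}$$
has measure at most $2\eps+\eps+d^{-4}\le4\eps$.

\medskip
\noindent\textbf{Step 4: comparing the two colors.}
Let $E^*$ be the set of $y\in E$ with $\nu\{x:(x,y)\in M\}\le16\eps$. By Markov's inequality $\nu(E^*)\ge1/4$. Choose $\gamma\in E^*$ at random. The set $Z_\gamma=\{x\in E:p_R(x,\gamma)>0\}$ has measure at least $1/2-16\eps\ge1/4$. Choose $x_1,\ldots,x_s\in Z_\gamma$ and $y_1,\ldots,y_{m-s}\in E^*$ independently at random. By (\ref{own}), each ordered pair of these $m$ points has $p_B=0$ with probability at most $4d^{-10}$. So with positive probability there is no such pair.

The joint distribution of all the chosen points is absolutely continuous with respect to the product measure. We may therefore fix them so that (\ref{key}) holds
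\begin{itemize}
\item in blue, for the clique lists $(x_i)$ and $(y_j)$, and
\item in red, for the loop root list at $x_i$ and the loop core at $\gamma$, for every $i$.
\end{itemize}
Put
$$h_R=\frac1s\sum_{i=1}^sp_R(x_i,\cdot)^s,\qquad h_B=\prod_{i=1}^sp_B(x_i,\cdot).$$
By Lemma \ref{conlon}, $h_R+h_B\ge2^{1-s}$ everywhere.

If $t=0$, then $K=1$ in all these inequalities. Thus $2\alpha\ge\int(h_R+h_B)\dnu\ge2^{1-d}$, a contradiction.

Suppose that $t\ge1$. Let $G$ be the set of $\omega$ such that $(\omega,y)\notin M$ for all $y\in\{\gamma,y_1,\ldots,y_{t+1}\}$. Then $\nu(G)\ge1-16\eps(t+2)=1-o(1)$. Writing $I_c=2^s\int_Gh_c\dnu$, we have
\begin{equation}\label{sum}
I_R+I_B\ge2-o(1).
\end{equation}
The red inequalities give $\alpha\ge(1/2-\eps)2^{-s}I_R$. Since $\alpha<2^{-s-t}$, it follows that $I_R\le(1+o(1))2^{1-t}$.

If $t\ge2$, the blue inequality gives $\alpha\ge(1/2-\eps)^t2^{-s}I_B$. As $\eps t=o(1)$, we get $I_B\le1+o(1)$, and so $I_R+I_B\le3/2+o(1)$.

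If $t=1$, we use the two ports supplied by Lemma \ref{layout}(a). On $G$ we then have $K\ge1-(1/2+\eps)^2$, so $\alpha\ge(3/4-o(1))2^{-s}I_B$. Hence $I_B\le2/3+o(1)$, and so $I_R+I_B\le5/3+o(1)$.

Both cases contradict (\ref{sum}). \qed

\section{Proof of Theorem \ref{chromatic}}

Take the layout of Lemma \ref{layout}(b), so that $s=0$, $t=k-1$ and $m=k$. Again assume that $E=L_R$ has measure at least $1/2$. If the mean of $p_R$ on $E\times E$ is at least $1/(8k)$, then averaging (\ref{key}) over the red loop cores in $E$ gives $\alpha\ge1/(16k)$.

Otherwise, let $E^*$ be the set of $y\in E$ for which the mean of $p_R(y,\cdot)+p_R(\cdot,y)$ on $E$ is at most $1/(2k)$. By Markov's inequality, $E^*$ makes up at least half of $E$. Choose $y_1,\ldots,y_k\in E^*$ in turn, each time avoiding the points that have $p_R=1$, in either direction, with an earlier choice. The excluded points make up at most a $(k-1)/(2k)$ proportion of $E$. Hence the blue clique lists in $E^*$ form a set of positive measure. For almost every such list, (\ref{key}) gives
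$$\alpha\ge\int_E\Bigl(1-\sum_{j<k}p_R(\omega,y_j)\Bigr)\dnu(\omega)\ge\nu(E)\Bigl(1-\frac{k-1}{2k}\Bigr)\ge\frac14 .$$

For the upper bound, color an edge red if its ends are congruent modulo $k-1$, and blue otherwise. The blue graph is $(k-1)$-partite and so contains no copy of $H$. If $H$ is connected, every red copy lies in a single residue class. \qed

\section{Concluding Remarks}

We have determined the exact constant only for large $d$. The value $1/2$ for trees \cite{CDM} suggests that no restriction is needed.

\begin{conjecture}
For every $d\ge1$, every countably infinite $d$-degenerate graph $H$ satisfies $\Rd(H)\ge2^{-d}$.
\end{conjecture}

Unlike Lee's theorem, Theorem \ref{main} does not extend to three colors, even for trees. We recall an example, for which we claim no novelty. Let $T$ be the countable tree in which every degree is infinite. Divide $\N$ into the residue classes $C_1,\ldots,C_q$ modulo $q$, and color the edges inside each class green. For $u<v$ with $u\in C_i$, $v\in C_j$ and $i\ne j$, color $uv$ red if $i<j$ and blue otherwise. In any red subgraph, a vertex in the last class that the subgraph meets has finite degree. The same is true in blue for the first class. So every monochromatic copy of $T$ is green and has upper density at most $1/q$. The step that needs two colors is Lemma \ref{estimate}(iii), where a shortage of one color forces the other in both directions.

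Finally, Theorem \ref{main} cannot be strengthened to a partition theorem like that of \cite{GS}. In the random coloring, almost surely, any $q$ vertex disjoint monochromatic copies of $K_{2,\infty}$ miss a set of density at least $(3/4)^q$. It would be interesting to know for which degenerate graphs $H$ boundedly many disjoint monochromatic copies always cover all but finitely many vertices.

\begin{thebibliography}{99}

\bibitem{BE} S. A. Burr and P. Erd\H{o}s, On the magnitude of generalized Ramsey numbers for graphs, in \emph{Infinite and Finite Sets}, Vol.~I, North-Holland, 1975, 215--240.

\bibitem{CRST} V. Chv\'atal, V. R\"odl, E. Szemer\'edi, and W. T. Trotter, The Ramsey number of a graph with bounded maximum degree, \emph{J. Combin. Theory Ser. B} 34 (1983), 239--243.

\bibitem{Co} D. Conlon, The Ramsey number of books, \emph{Advances in Combinatorics} (2019).

\bibitem{CFW} D. Conlon, J. Fox, and Y. Wigderson, Ramsey numbers of books and quasirandomness, \emph{Combinatorica} 42 (2022), 309--363.

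\bibitem{CDLL} J. Corsten, L. DeBiasio, A. Lamaison, and R. Lang, Upper density of monochromatic infinite paths, \emph{Advances in Combinatorics} (2019).

\bibitem{CDM} J. Corsten, L. DeBiasio, and P. McKenney, Density of monochromatic infinite subgraphs II, arXiv:2007.14277.

\bibitem{DM} L. DeBiasio and P. McKenney, Density of monochromatic infinite subgraphs, \emph{Combinatorica} 39 (2019), 847--878.

\bibitem{ESSS} M. Elekes, D. T. Soukup, L. Soukup, and Z. Szentmikl\'ossy, Decompositions of edge-colored infinite complete graphs into monochromatic paths, \emph{Discrete Math.} 340 (2017), 2053--2069.

\bibitem{EG} P. Erd\H{o}s and F. Galvin, Monochromatic infinite paths, \emph{Discrete Math.} 113 (1993), 59--70.

\bibitem{GS} A. Grinshpun and G. N. S\'ark\"ozy, Monochromatic bounded degree subgraph partitions, \emph{Discrete Math.} 339 (2016), 46--53; arXiv:1405.7507.

\bibitem{La} A. Lamaison, Ramsey upper density of infinite graphs, \emph{Combin. Probab. Comput.} 32 (2023).

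\bibitem{Lee} C. Lee, Ramsey numbers of degenerate graphs, \emph{Ann. of Math.} 185 (2017), 791--829.

\bibitem{LSW} A. Lo, N. Sanhueza-Matamala, and G. Wang, Density of monochromatic infinite paths, \emph{Electron. J. Combin.} 25 (2018).

\bibitem{LS} L. Lov\'asz and B. Szegedy, Limits of dense graph sequences, \emph{J. Combin. Theory Ser. B} 96 (2006), 933--957.

\bibitem{Ra} R. Rado, Monochromatic paths in graphs, \emph{Ann. Discrete Math.} 3 (1978), 191--194.

\end{thebibliography}

\end{document}
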